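# From the tangent bifurcation of band edge modes to discrete breathers and their energy thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorignac and Flach computed the energy at which a band edge mode, isochronous up to order $n$, undergoes a tangent bifurcation. Assuming that discrete breathers emerge from this bifurcation, they predicted an energy threshold in dimension $d$ when $nd\ge2$. We prove the assumption for even interaction potentials and $n(d-2)<2$, which includes every $n$ in one and two dimensions. The bifurcating orbits form a connected set that reaches a distance from the phonon band independent of the lattice size, and they accumulate on breathers of the infinite lattice. We also prove the threshold prediction in every dimension, without any symmetry of the potentials, for all breathers whose harmonics avoid the band. Such breathers have arbitrarily small energy if and only if $d=1$ and one of two explicit conditions on the Taylor coefficients holds. Both results follow from an exact envelope equation whose local part is fixed by the frequency of the band edge mode.

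## I. INTRODUCTION

Discrete breathers are periodic orbits of a nonlinear lattice that are localised in space. At weak coupling they can be continued from the oscillation of a single site [1]. At small amplitude they are broad, and Flach proposed that they originate in a tangent bifurcation of a band edge mode (BEM) of the finite lattice [2]. Flach, Kladko and MacKay then argued that breather energies have a positive lower bound above a critical dimension [3].

Dorignac and Flach [4] related the bifurcation to isochronism. Suppose the squared frequency of the BEM varies as $\gamma\varepsilon^n$ with its energy per site $\varepsilon$. Their linear analysis of a chain of $L$ sites gives a bifurcation at $\varepsilon\propto L^{-2/n}$. They inferred an energy threshold for $nd\ge2$ and supported this with a formally derived discrete nonlinear Schrödinger (DNLS) equation.

Two steps separate this calculation from a statement about breathers. First, the bifurcating orbits must become breathers. This is assumed in [4] and is closely related to Hypothesis 1 of Kastner [5]. Local bifurcation theory cannot decide it, because its range of validity shrinks as $L\to\infty$. Second, a threshold requires that no other family of breathers has small energy.

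The closest rigorous results are the following.

- Weinstein proved the threshold for the DNLS equation itself [6].
- In chains, centre manifold reduction describes the small time-reversible orbits near a band edge [7, 8].
- Bambusi, Paleari and Penati constructed small breathers for harmonic coupling and the force $|x|^{2p}x$, with $d\le2$ and $1/2\le p<2/d$ [9]. DNLS solitons have also been continued to breathers at weak coupling [10].
- Dispersive estimates exclude all breathers of small energy when the nonlinear force is a high enough power, for instance the seventh in a chain [11, 12].

To our knowledge, neither step has been carried out for the general lattices of [4]. The difficulty is that partial isochronism is a cancellation. Quadratic and cubic forces are present, and their effects cancel only on the uniform mode. We show that, on a nonuniform motion, what survives the cancellation is a small relative correction to the dispersion. This gives three results.

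1. The bifurcation energy of [4] holds in every dimension, with an error bound (Theorem 1).
2. The bifurcating orbits continue to breathers, uniformly in $L$ (Theorem 2).
3. Every breather of small amplitude $A$ has energy at least a constant times $A^{2-nd}$. This leads to a necessary and sufficient condition for an energy threshold (Theorem 3 and its corollary).

Section II derives the envelope equation, and Section III relates it to isochronism. Section IV treats the bifurcation and its continuation, and Section V the thresholds. Two auxiliary proofs are given in the appendices.

## II. EQUATIONS OF MOTION

### A. Generalities

We consider
$$H=\sum_l\Big[\tfrac12\dot x_l^2+V(x_l)+\sum_{j=1}^dW(x_{l+e_j}-x_l)\Big],\qquad l\in\mathbb Z^d. \tag{1}$$
The potentials are $C^2$, and near the origin they have convergent expansions
$$V(x)=\sum_{k\ge2}\frac{v_k}{k}x^k,\qquad W(x)=\sum_{k\ge2}\frac{\phi_k}{k}x^k,\qquad v_2,\phi_2>0 .$$
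A finite lattice of even side $L$ is represented by $L$-periodic sequences, and sums then run over one period.

We write $|l|=\sum_j|l_j|$ and $\nabla_ju_l=u_{l+e_j}-u_l$. The symbol $\nabla^2u$ denotes all the second differences $\nabla_i\nabla_ju$, and $\Delta$ is the Laplacian. Constants $C$ never depend on $L$ or on the frequency.

The equations of motion are
$$\ddot x+\mathcal Lx+N(x)=0,\qquad \mathcal L=v_2-\phi_2\Delta, \tag{2}$$
where $N$ couples nearest neighbours and is at least quadratic. The phonon band is $[\omega_0,\omega_\pi]$, with $\omega_0^2=v_2$ and $\omega_\pi^2=v_2+4d\phi_2$.

A *breather* is a nonconstant periodic solution in $\ell^2(\mathbb Z^d)$ whose fundamental frequency $\omega$ obeys the usual condition $k\omega\notin[\omega_0,\omega_\pi]$ for all integers $k$. No symmetry in space or time is required. Its amplitude is $A=\sup_{l,t}|x_l(t)|$ and its energy is $E$.

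### B. Band edge modes

We treat the two edges together by setting
$$(\Omega,s,\sigma_l)=(\omega_0,\,1,\,1)\qquad\text{or}\qquad(\omega_\pi,\,-1,\,(-1)^{|l|}).$$
The detuning
$$\delta=s(\Omega^2-\omega^2)/\phi_2 \tag{3}$$
is positive just outside the band. An edge is *nonresonant* if $k\Omega$ lies outside the band for all $k\ge2$. The upper edge always is. The lower edge is nonresonant when $3v_2>4d\phi_2$.

The BEM is the nonlinear continuation of the linear mode $\sigma_l\cos\Omega t$. As in [4], it is *isochronous up to order* $n$ if
$$\omega^2=\Omega^2+\gamma\varepsilon^n+O(\varepsilon^{n+1}),\qquad\gamma\ne0, \tag{4}$$
and *purely isochronous* if $\omega\equiv\Omega$. We call the edge *focusing of order* $n$ if (4) holds with $s\gamma<0$, so that the frequency leaves the band as the energy grows.

Until Section V we fix a nonresonant edge.

### C. Exact envelope equation

We use a Lyapunov–Schmidt reduction, as in [9, 10]. We work with supremum norms, so that all lattice sizes are treated at once.

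Put $\tau=\omega t$, and let $X$ be the space of bounded sequences of continuous $2\pi$-periodic functions. Decompose $x\in X$ as
$$x=Ju+w,\qquad (Ju)_l=\sigma_l(u_le^{i\tau}+\bar u_le^{-i\tau}),$$
where $w$ has no harmonics $\pm1$. We call $u$ the *envelope* and write $a=\|u\|_\infty$.

For small $|\delta|$ and $k\ne\pm1$, the number $k^2\omega^2$ stays away from $[\omega_0^2,\omega_\pi^2]$. Expand $(\mathcal L-k^2\omega^2)^{-1}$ in powers of the off-diagonal part of $\mathcal L$. This bounds its kernel by $C(1+k^2)^{-1}e^{-3\kappa|m|}$, for some $\kappa>0$. Summing over $k\neq\pm1$ gives an operator $G$ that inverts $\omega^2\partial_\tau^2+\mathcal L$ on these harmonics. It is bounded on $X$. It is also bounded, uniformly in $l$, for the local norms
$$|\xi|_{l,\kappa'}=\sup_me^{-\kappa'|m-l|}|\xi_m|,\qquad 0\le\kappa'\le2\kappa,$$
where a supremum over $\tau$ is understood for elements of $X$.

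The equation for $w$ is $w=-GN(Ju+w)$. By contraction it has a unique small solution for $a<r$ and $|\delta|<r$. We decrease $r$ below whenever needed. The resulting function $x(u)$ is holomorphic when $\operatorname{Re}u$, $\operatorname{Im}u$ and $\delta$ are allowed to be complex, and $\|x(u)\|\le Ca$.

Small periodic orbits with $|\delta|<r$ therefore correspond exactly to small solutions of
$$(\delta-\Delta)u=F(u),\qquad F(u)_l=-\frac{s\sigma_l}{2\pi\phi_2}\int_0^{2\pi}N(x(u))_l\,e^{-i\tau}d\tau . \tag{5}$$
The dependence of $F$ on $\delta$ is not displayed.

By uniqueness, $F$ inherits the symmetries of (2). It commutes with multiplication by a phase (time shifts), with conjugation (time reversal), with translations and with permutations of the axes. If $W$ is even, it also commutes with reflections of the axes. The same holds if $d=1$ and $V$ is even, through the symmetry $x_l\mapsto-x_{-l}$.

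**Lemma 1.** *The derivatives of $F$ satisfy*
$$|F'(u)[\xi]_l|\le Ca^2|\xi|_{l,\kappa},\qquad |F''(u)[\xi,\zeta]_l|\le Ca\,|\xi|_{l,\kappa}|\zeta|_{l,\kappa}, \tag{6}$$
*also for complexified arguments. The operator $F'(u)$ is symmetric for $\langle\xi,\zeta\rangle=\operatorname{Re}\sum\bar\xi_l\zeta_l$. A solution $u\in\ell^2$ of (5) with $\delta\ge0$ has energy*
$$E=2\Omega^2\|u\|_2^2\,[1+O(a+\delta)]. \tag{7}$$

*Proof.* Differentiating $x=Ju-GN(x)$ with respect to $u$ gives
$$x'[\xi]=J\xi-GN'(x)x'[\xi],$$
$$x''[\xi,\zeta]=-GN''(x)[x'[\xi],x'[\zeta]]-GN'(x)x''[\xi,\zeta].$$
The operator $GN'(x)$ is $O(a)$ in the local norms. Hence
$$|x'[\xi]|_{l,\kappa}\le C|\xi|_{l,\kappa},\qquad |x''[\xi,\zeta]|_{l,2\kappa}\le C|\xi|_{l,\kappa}|\zeta|_{l,\kappa}. \tag{8}$$
This gives the second bound in (6) without the factor $a$. Since $F$ is odd, $F''(0)=0$, and the Schwarz lemma supplies that factor. Integrating from $F'(0)=0$ gives the first bound.

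The symmetric operator $\omega^2\partial_\tau^2+\mathcal L+N'(x)$ maps $x'[\xi]$ to $s\phi_2J(\delta-\Delta-F'(u))\xi$. Take $\xi,\zeta$ of finite support, so that $x'[\xi]$ and $x'[\zeta]$ decay exponentially by (8). Pairing with $x'[\zeta]$, whose first harmonic is $J\zeta$, proves the symmetry of $F'(u)$.

By (8), $|x|_{l,\kappa}\le C|u|_{l,\kappa}$. The equation for $w$ then shows that $w_l$ and its first two time derivatives are $O(a|u|_{l,\kappa})$. Moreover $\sum_l|u|_{l,\kappa}^2\le C\|u\|_2^2$. Averaging $H$ over a period gives
$$E=(\omega^2+\Omega^2)\|u\|_2^2+s\phi_2\|\nabla u\|_2^2+O(a\|u\|_2^2).$$
Finally, $\|\nabla u\|_2^2\le\langle u,F(u)\rangle\le Ca^2\|u\|_2^2$. ∎

## III. ISOCHRONISM

### A. Uniform envelopes

For a constant envelope $c$, the symmetries give $F(c)=g(\rho,\delta)c$ with $\rho=|c|^2$. The function $g$ is real analytic and $g(0,\delta)=0$.

The nonzero constant solutions of (5) are the BEM. They obey $\delta=g(\rho,\delta)$, which we solve as $\delta=D(\rho)$. Their energy per site is $\varepsilon=2\Omega^2\rho+O(\rho^2)$. Thus $D\equiv0$ for pure isochronism, while (4) gives
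$$D(\rho)=\beta\rho^n+O(\rho^{n+1}),\qquad\beta=-s\gamma(2\Omega^2)^n/\phi_2 . \tag{9}$$
The edge is focusing exactly when $\beta>0$.

Since $\partial_\delta g=O(\rho)$, there is an analytic function $b=1+O(\rho)$ such that
$$\delta-g(\rho,\delta)=b(\rho,\delta)\,[\delta-D(\rho)]. \tag{10}$$
In particular, under (9),
$$g(\rho,\delta)=\beta\rho^n+O(\rho^{n+1}+\rho|\delta|). \tag{11}$$

### B. Nonuniform envelopes

Define $R$ by writing (5) as
$$(\delta-\Delta)u_l=g(|u_l|^2,\delta)\,u_l+R(u)_l . \tag{12}$$
Dropping $R$ and the error in (11) gives the stationary form of the DNLS equation of [4]. In general $R$ is cubic in $u$, so for $n\ge2$ it is of lower degree than the term retained. The next lemma shows why it is nevertheless small.

**Lemma 2.** *For every complex envelope with $a<r$,*
$$|R(u)_l|\le Ca^2|\nabla^2u|_{l,\kappa/2}+Ca\,|\nabla u|_{l,\kappa/2}^2 . \tag{13}$$
*If $u$ is in $\ell^2$ or is periodic, then*
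$$|\langle u,R(u)\rangle|\le Ca^2\|\nabla u\|_2^2 . \tag{14}$$

*Proof.* By (6), $F'(c)[\xi]_l=\sum_mK_m(c)\xi_{l+m}$. The $K_m$ are real $2\times2$ matrices acting on $\mathbb C=\mathbb R^2$, and
$$|K_m(c)|\le C|c|^2e^{-\kappa|m|},\qquad|\partial_cK_m(c)|\le C|c|e^{-\kappa|m|}.$$
For real $c$, the matrix $K_m(c)$ commutes with conjugation, so it is diagonal. For general $c$ it is obtained from this case by a rotation, so it is symmetric. Lemma 1 gives $K_{-m}=K_m^{T}$. Therefore
$$K_{-m}=K_m,$$
even if the lattice has no reflection symmetry.

Expand $F(u)_l$ about the constant sequence with value $u_l$:
$$R(u)_l=\sum_mK_m(u_l)(u_{l+m}-u_l)+O\Big(a\sup_me^{-2\kappa|m|}|u_{l+m}-u_l|^2\Big). \tag{15}$$
The sum equals $\frac12\sum_mK_m(u_l)(u_{l+m}-2u_l+u_{l-m})$. The last bracket is a signed sum of $|m|^2$ second differences, and $u_{l+m}-u_l$ is a signed sum of $|m|$ first differences. All are taken within distance $|m|$ of $l$. This proves (13).

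For (14), pair (15) with $u$ and symmetrise under $(l,m)\mapsto(l+m,-m)$. The first term becomes
$$\tfrac12\sum_{l,m}\big[u_l^TK_m(u_l)-u_{l+m}^TK_m(u_{l+m})\big](u_{l+m}-u_l).$$
The square bracket is at most $Ca^2e^{-\kappa|m|}|u_{l+m}-u_l|$. Both contributions are therefore bounded by $Ca^2\sum_{l,m}e^{-\kappa|m|}|u_{l+m}-u_l|^2$. It remains to use $\sum_l|u_{l+m}-u_l|^2\le|m|^2\|\nabla u\|_2^2$. ∎

Now pair (12) with $u$ and use (10) and (14). Every small solution, on a finite lattice or in $\ell^2$, satisfies
$$\tfrac12\|\nabla u\|_2^2+\sum_lb(|u_l|^2,\delta)\,\big[\delta-D(|u_l|^2)\big]\,|u_l|^2\le0 . \tag{16}$$

## IV. TANGENT BIFURCATION AND ITS CONTINUATION

### A. Bifurcation energy

A BEM of the finite lattice is at a *tangent point* if the linearised equations have a solution of the same period with a nonconstant envelope. The leading term in the next theorem is the formula obtained for chains in [4].

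**Theorem 1.** *There is $\varepsilon_*>0$, independent of $L$, with the following properties. If the edge is not focusing, there is no tangent point with $0<\varepsilon<\varepsilon_*$. If it is focusing of order $n$ and $L$ is large, the lowest tangent point lies at*
$$\varepsilon_L=\Big(\frac{2\phi_2\sin^2(\pi/L)}{n|\gamma|}\Big)^{1/n}\big[1+O(L^{-2/n})\big]. \tag{17}$$

*Proof.* Take $c=\sqrt\rho$ and $\delta=D(\rho)$, and write $K_m=\operatorname{diag}(\alpha_m,\tilde\alpha_m)$. Differentiating $F(c)=gc$ gives $\sum\alpha_m=g+2\rho\,\partial_\rho g$ and $\sum\tilde\alpha_m=g$.

Put $\lambda(q)=4\sum_j\sin^2(q_j/2)$, so that $1-\cos(q\cdot m)\le C|m|^2\lambda(q)$. By (10) and the evenness of $K_m$, the eigenvalues of $\delta-\Delta-F'(c)$ at wave vector $q$ are
$$\Lambda(q,\rho)=\lambda(q)[1+O(\rho)]-2b\rho D'(\rho),\qquad\tilde\Lambda(q,\rho)=\lambda(q)[1+O(\rho)].$$
The terms $O(\rho)$ are holomorphic in $\rho$, with bounds uniform in $q$.

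For $q\ne0$, only $\Lambda$ can vanish, and only if $D'>0$. At a focusing edge it vanishes when
$$\lambda(q)=2n\beta\rho^n[1+O(\rho)]. \tag{18}$$
By Cauchy's estimate, the right side is strictly increasing on an interval $(0,\rho_*)$ independent of $q$. Each $q$ thus gives at most one root, and $\Lambda$ changes sign there.

The vectors $\pm2\pi e_j/L$ share one root, with $\lambda=4\sin^2(\pi/L)$. Every other nonzero wave vector has $\lambda$ at least twice as large. Equations (9) and (18) now give (17). ∎

We denote the detuning at this point by $\delta_L$. It satisfies $2n\delta_L\sim(2\pi/L)^2$.

### B. Statement of the continuation theorem

For $n(d-2)<2$, the equation
$$-\Delta U+U=U^{2n+1}\quad\text{in }\mathbb R^d \tag{19}$$
has, up to translation, a unique positive solution $Q$ tending to zero at infinity. It is radial and exponentially decaying, with $Q'<0$ away from the origin and $Q''(0)<0$. The $L^2$ kernel of its linearisation is spanned by the $\partial_jQ$ [13]. We put
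$$h=\sqrt\delta,\qquad\mu=(\delta/\beta)^{1/2n}.$$

**Theorem 2.** *Let the edge be nonresonant and focusing of order $n$, with $n(d-2)<2$. Let $W$ be even, or let $d=1$ and $V$ be even. There are positive constants $\delta_*,\theta,C,L_0$ such that every lattice of even side $L\ge L_0$ has a connected set $\mathcal C_L$ of solutions $(\delta,u)$ with the following properties.*

*(i) It contains the BEM at $\varepsilon_L$ and no other orbit with constant envelope. It contains an orbit for every $\delta\in[\delta_L,\delta_*)$.*

*(ii) After a translation of the envelope by $(L/2,\dots,L/2)$ if necessary, each of its orbits satisfies $u_0\ge\mu/2$ and*
$$|x_l(t)|\le C\mu\,e^{-\theta\sqrt\delta\,|l|}\qquad(|l_j|\le L/2). \tag{20}$$

*(iii) Fix $\delta\in(0,\delta_*)$. Every sequence of these centred orbits with $L\to\infty$ has a subsequence converging at each site to a breather. As $\delta\to0$, the breathers so obtained satisfy $\sup_l|u_l/\mu-Q(hl)|\to0$ and*
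$$E=(\phi_2/|\gamma|)^{1/n}\,\delta^{1/n-d/2}\Big[\int Q^2+o(1)\Big]. \tag{21}$$

For elliptic equations, global branches are commonly controlled through a monotonicity that the maximum principle preserves [14]. The term $R$ is nonlocal and has no sign, so that method does not apply to (12) directly. We show instead that the lattice branch cannot leave a neighbourhood of the monotone solutions of (19).

### C. Continuum limit

For a real envelope, define $U$ by $u_l=\mu U(hl)$ and multilinear interpolation. On a finite lattice $U$ has period $P=hL$. Put $P_c=2\pi/\sqrt{2n}$.

Appendix A gives the following bounds on $\ell^\infty$ for $\Gamma=(\delta-\Delta)^{-1}$:
$$\|\Gamma\|\le\delta^{-1},\qquad\|\nabla\Gamma\|\le C\delta^{-1/2},\qquad\|\nabla^2\Gamma\|\le C\log(1/\delta). \tag{22}$$

**Lemma 3.** *Consider a sequence of real solutions of (12) with $\delta\to0^+$ and $U$ uniformly bounded.*

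*(a) The functions $U$ are uniformly Lipschitz, and every locally uniform limit of their translates solves (19).*

*(b) If they are nonconstant, $P\to P_\infty\in(0,\infty)$ and $U\to1$ uniformly, then $(P_\infty/P_c)^2$ is a positive integer.*

*Proof.* For every integer $k\ge1$ we have $k\|\nabla u\|_\infty\le2a+k^2\|\nabla^2u\|_\infty$. Optimising in $k$ gives $\|\nabla u\|_\infty^2\le Ca\|\nabla^2u\|_\infty$. Since $\mu^2\log(1/\delta)\to0$, (13) and (22) give, for any constant $c$,
$$\|R(u)\|_\infty\le C\mu^2\|\nabla^2u\|_\infty\le o(1)\,\|(\delta-\Delta)(u-c)\|_\infty . \tag{23}$$

(a) By (11), $gu=\delta\mu[U^{2n+1}+o(1)]$. Taking $c=0$ in (23) gives $\|(\delta-\Delta)u\|_\infty\le C\delta\mu$ and $R=o(\delta\mu)$. Then $\|\nabla u\|_\infty\le Ch\mu$ by (22). Testing (12) against smooth functions shows that every limit solves (19) weakly, hence classically.

(b) Let $c$ be the mean of $u$, and put $z=u-c$. On the range of $u$, the derivative of $t\mapsto g(t^2,\delta)t$ is $\delta[2n+1+o(1)]$. Subtract from (12) its mean and use (23):
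$$(\delta-\Delta)z=(2n+1)\delta z+o(\delta\|z\|_\infty).$$
By (22), the rescaled functions $z/\|z\|_\infty$ are uniformly Lipschitz. A subsequence converges to a nonzero solution of $-\Delta Z=2nZ$ with period $P_\infty$ in each variable. This forces the stated condition. ∎

### D. Confinement of the branch

Call a real function or envelope *symmetric* if it is invariant under permutations and sign changes of the coordinates. A *profile* is a pair $(P,U)$, where $0<P\le\infty$ and $U$ is bounded, continuous and symmetric. If $P<\infty$, we require period $P$ in each variable. The *cell* is $[-P/2,P/2]^d$, and the *half shift* is translation by $(P/2,\dots,P/2)$.

For $y\in[0,\infty)^d$, let $U^\sharp(y)$ be the value of $U$ at the point with coordinates $\min(y_j,P/2)$. The distance between two profiles is
$$|1/P_1-1/P_2|+\sup|U_1^\sharp-U_2^\sharp| .$$

A profile with $P<\infty$ is *peaked* if $U$ is a positive nonconstant solution of (19) with $\partial_1U\le0$ for $0\le y_1\le P/2$. Let $\mathcal M$ consist of the peaked profiles together with $(P_c,1)$ and $(\infty,Q)$. The following lemma is proved in Appendix B.

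**Lemma 4.** *The set $\mathcal M$ is compact, and $U(0)\ge1$ on it. There is $\eta_0>0$ such that every nonconstant profile that solves (19) and lies within $\eta_0$ of $\mathcal M$ belongs to $\mathcal M$, possibly after a half shift.*

Fix a small $\eta\in(0,\eta_0)$. Compactness has two consequences.

- **(A)** A constant profile $(P,c)$ within $\eta$ of $\mathcal M$ has $|P/P_c-1|<1/10$ and $|c-1|<1/10$.
- **(B)** A profile within $\eta$ of $\mathcal M$ with $1/P\le\eta$ satisfies $|U-Q|\le\eta'$ on its cell. Here $\eta'\to0$ as $\eta\to0$, and we require $\eta'<\min(\eta_0,1/2)$.

For a symmetric envelope on a finite lattice, let $\mathfrak d(\delta,u)$ be the distance to $\mathcal M$ of its profile or of the half shift of its profile, whichever is smaller. This function is continuous in $(\delta,u)$.

**Lemma 5.** *Consider any sequence of nonconstant symmetric solutions, on lattices of arbitrary even sides, with $\delta\to0^+$ and $\mathfrak d\le\eta$. Then $\mathfrak d\to0$.*

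*Proof.* We may assume that the unshifted profiles realise $\mathfrak d$. They are bounded, and their periods are bounded below. By Lemma 3(a), we may pass to a subsequence along which $P\to P_\infty$ and $U\to U_\infty$ locally uniformly, where $U_\infty$ solves (19).

If $P_\infty<\infty$, the profiles converge. A nonconstant limit belongs to $\mathcal M$ up to a half shift, by Lemma 4. A constant limit is $(P_c,1)$, by (A) and Lemma 3(b).

If $P_\infty=\infty$, then (B) and Lemma 4 give $U_\infty=Q$. Suppose the convergence is not uniform on the cells. Then $|U|$ stays away from zero at points of the cells that tend to infinity. The translates by these points accumulate on a nonzero solution $\tilde U$ of (19), and $\|\tilde U\|_\infty\le\eta'<1$ by (B). This is impossible, because $\tilde U=(1-\Delta)^{-1}\tilde U^{2n+1}$ implies $\|\tilde U\|_\infty\le\|\tilde U\|_\infty^{2n+1}$. ∎

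We can therefore choose $\delta_*$, independent of $L$, such that every nonconstant symmetric solution with $0<\delta<\delta_*$ obeys
$$\mathfrak d\le\eta\quad\Longrightarrow\quad\mathfrak d\le\eta/2 . \tag{24}$$

### E. Proof of Theorem 2

*Continuation.* Restrict (5) to symmetric $L$-periodic envelopes, on the open set $\mathcal O=\{0<\delta<\delta_*,\ a<r\}$. Regard the positive constant solutions as the trivial branch.

At $\delta_L$ the kernel of the linearisation is spanned by $\sum_j\cos(2\pi l_j/L)$, and the determinant changes sign, by the proof of Theorem 1. Let $\mathcal C_L$ be the component of the closure in $\mathcal O$ of the nontrivial solutions that contains this point. Rabinowitz's theorem [15] states that, after such a sign change, $\mathcal C_L$ either contains another trivial point or is not a compact subset of $\mathcal O$.

At the initial point $\mathfrak d\to0$ as $L\to\infty$. Nontrivial solutions with $\mathfrak d<\eta$ are nonconstant, by (A). Hence (24) shows that $\{\mathfrak d<\eta\}$ is both open and closed in $\mathcal C_L$. It follows that $\mathfrak d\le\eta/2$ on all of $\mathcal C_L$.

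Any trivial point of $\mathcal C_L$ has a singular linearisation. Since $\Lambda(0,\rho)\ne0$, (18) holds there for some $q\ne0$. By (A), for small $\delta_*$,
$$\lambda(q)=2n\delta[1+O(\rho)]<\tfrac32(2\pi/L)^2 .$$
For large $L$ this forces $q=\pm2\pi e_j/L$, so the point is the initial one.

Thus $\mathcal C_L$ is not compact in $\mathcal O$. On it, $P$ is bounded below and $U$ is bounded, so $\delta\ge C^{-1}L^{-2}$ and $a\le C\mu<r/2$. The only remaining possibility is that $\delta$ approaches $\delta_*$. This proves (i).

*Localisation.* Centre the orbit so that its profile realises $\mathfrak d$. Then $U(0)\ge1-\eta\ge1/2$. Put $\nu=1/(4n)$ and $\theta=\nu/(2d)$, and define
$$\|f\|_*=\sup_l e^{\theta h\,\operatorname{dist}(l,L\mathbb Z^d)}|f_l| .$$
Appendix A shows that in this norm
$$\|\Gamma\|\le C\delta^{-1},\qquad\|\nabla\Gamma\|\le C\delta^{-1/2-\nu},\qquad\|\nabla^2\Gamma\|\le C\delta^{-2\nu}. \tag{25}$$

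Let $f=(\delta-\Delta)u$. For small $\delta_*$ we have $\theta h\le\kappa/2$. We also have $\|\nabla u\|_\infty\le Ch\mu$, as in Lemma 3. Then (13) and (25) give
$$\|R\|_*\le C\mu^2\delta^{-2\nu}\|f\|_*\le C\delta^{2\nu}\|f\|_* .$$

By (B), there is a fixed radius outside which $|U|\le2\eta'$ on the cell. Inside this radius the weight is bounded. Hence (11) and (25) give
$$\|gu\|_*\le C_\eta\,\delta\mu+C(\eta'^{\,2n}+\mu^2)\|f\|_*,$$
where the last constant does not depend on $\eta$. Choose $\eta$, and then $\delta_*$, small enough. Since $f=gu+R$, we obtain $\|f\|_*\le C\delta\mu$, and so $\|u\|_*\le C\mu$. The bound $|x_l|\le C|u|_{l,\kappa}$ now gives (20).

*Infinite lattice.* At fixed $\delta$, a subsequence of the envelopes converges at each site as $L\to\infty$. By (6), the limit solves (5). It is nonzero and obeys (20). It is a breather, because $\delta>0$ is small and the edge is nonresonant.

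Lemma 5 and the compactness of $\mathcal M$ show that its profile tends uniformly to $Q$ as $\delta\to0$. By (20) and dominated convergence, $h^d\mu^{-2}\|u\|_2^2\to\int Q^2$. Equations (7) and (9) then give (21). ∎

## V. ENERGY THRESHOLDS FOR DISCRETE BREATHERS

### A. Statement of the result

In this section $d$ is arbitrary and the potentials need have no symmetry.

**Theorem 3.** *(i) There are $A_*,C>0$ such that every breather of amplitude $A<A_*$ lies near a nonresonant focusing edge. If $n$ is the order of that edge, then*
$$0<\delta\le CA^{2n},\qquad E\ge C^{-1}A^{2-nd}. \tag{26}$$

*(ii) At a nonresonant focusing edge with $n(d-2)<2$, there is a breather for every small $\delta>0$. Its amplitude tends to zero with $\delta$, and*
$$C^{-1}\delta^{1/n-d/2}\le E\le C\delta^{1/n-d/2}.$$

The breathers of Theorem 2 show that the exponents in (26) are optimal in the range of that theorem.

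**Corollary.** *Suppose that $W\ge0$ and that $\inf_{|x|\ge x_0}V(x)>0$ for every $x_0>0$. Breathers of arbitrarily small energy exist if and only if $d=1$ and at least one of the following conditions holds:*
$$10v_3^2>9v_2v_4\quad\text{and}\quad3v_2>4\phi_2, \tag{27}$$
$$3(v_4+16\phi_4)+\frac{2v_3^2}{3v_2+16\phi_2}-\frac{4v_3^2}{v_2}>0 . \tag{28}$$

*Proof.* The assumptions ensure that small energy implies small amplitude. By Theorem 3, arbitrarily small energies occur exactly when some nonresonant edge is focusing with $nd<2$, that is, with $n=d=1$.

The coefficients of $\varepsilon$ in $\omega^2$ are computed in [4]. At the lower edge the coefficient is $(9v_2v_4-10v_3^2)/(6v_2^2)$. At the upper edge it is the left side of (28) divided by $2\omega_\pi^2$. ∎

### B. Frequencies of small breathers

Take a sequence of breathers with $A\to0$. We show that, along a subsequence, $\omega$ tends to a nonresonant edge.

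The multiples of $\omega$ avoid the band, so $\omega>\omega_\pi-\omega_0$. We may assume that $\omega\to\omega_*\in(0,\infty]$. No multiple of $\omega_*$ lies in the open band.

The two edges cannot both be multiples of $\omega_*$. Otherwise $k\omega_*=\omega_0$ and $(k+1)\omega_*=\omega_\pi$ for some $k$. Far along the sequence we would need both $k\omega<\omega_0$ and $(k+1)\omega>\omega_\pi$. These say that $\omega<\omega_*$ and $\omega>\omega_*$.

Hence at most one multiple $k\omega_*$ lies in the band. On the harmonics other than $\pm k$, the inverse of $\omega^2\partial_\tau^2+\mathcal L$ is uniformly bounded on $X$, as in Section II C. If there is no such $k$, then (2) gives $A\le CA^2$, a contradiction.

If there is one, the difference $z=x(\cdot+2\pi/k)-x$ has no harmonics $\pm k$. Subtracting the two equations of motion gives $\|z\|\le CA\|z\|$, so $z=0$. Since $\omega$ is the fundamental frequency, $k=1$. Thus $\omega_*$ is an edge, and none of its higher multiples lies in the band.

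### C. Lower bound

By the preceding subsection, every breather of small amplitude solves (12) at a nonresonant edge, with $\delta>0$ and $a\le A\le Ca$.

If that edge is not focusing, then $D\le0$, and (16) forces $u=0$. So the edge is focusing. Put $p=2n+2$. Then (16) gives
$$\|u\|_\delta^2:=\|\nabla u\|_2^2+\delta\|u\|_2^2\le C\|u\|_p^p . \tag{29}$$
Since $\|u\|_p^p\le a^{2n}\|u\|_2^2$, we get $\delta\le Ca^{2n}$.

We now argue as Weinstein did for the DNLS equation [6]. Multilinear interpolation transfers the Gagliardo–Nirenberg inequality to the lattice:
$$\|u\|_k\le C\|\nabla u\|_2^{\vartheta}\|u\|_2^{1-\vartheta},\qquad\vartheta=d\big(\tfrac12-\tfrac1k\big)\in(0,1). \tag{30}$$

If $nd\ge2$, take $k=2+4/d\le p$. Then (29) yields
$$\|\nabla u\|_2^2\le Ca^{2n-4/d}\,\|u\|_2^{4/d}\,\|\nabla u\|_2^2,$$
so $\|u\|_2^2\ge C^{-1}a^{2-nd}$.

If $n=d=1$, then $a^2\le2\|u\|_2\|\nabla u\|_2\le Ca\|u\|_2^2$, which is the same bound. Equation (7) completes the proof of (i).

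### D. Existence without reflection symmetry

We work with real $u\in\ell^2$. Put $m_\delta=\delta^{1+1/n-d/2}$, which tends to zero because $n(d-2)<2$. By (30),
$$a^p\le\|u\|_p^p\le C\|\nabla u\|_2^{nd}\|u\|_2^{p-nd}\le Cm_\delta^{-n}\|u\|_\delta^p . \tag{31}$$
For fixed $M$, the amplitude is therefore $o(1)$ on the ball $\|u\|_\delta^2\le2Mm_\delta$ as $\delta\to0$.

By Lemma 1, (5) is the critical point equation, on this ball, of
$$S(u)=\tfrac12\|u\|_\delta^2-\int_0^1\langle F(tu),u\rangle\,dt .$$
Let $\chi$ be a smooth cutoff equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Define on all of $\ell^2$
$$S_0=\tfrac12\|u\|_\delta^2-\frac\beta p\|u\|_p^p,\qquad\tilde S=S_0+\chi\Big(\frac{\|u\|_\delta^2}{Mm_\delta}\Big)(S-S_0).$$
Equations (11), (14) and (31) give, uniformly in $u$ as $\delta\to0$,
$$|(\tilde S-S_0)(u)|+|(\tilde S-S_0)'(u)u|\le o(1)\|u\|_\delta^2 . \tag{32}$$

By (31) and (32), $\tilde S$ has a positive lower bound on a small sphere about the origin. Next take $u_l=\mu\psi(hl)$, with a fixed nonzero $\psi\in C_c^\infty$. Both $\|u\|_\delta^2$ and $\|u\|_p^p$ are then of exact order $m_\delta$. Hence $\tilde S(tu)\to-\infty$ as $t\to\infty$, and $\max_t\tilde S(tu)\le C_0m_\delta$ with $C_0$ independent of $M$.

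Fix $M=6C_0$ and a small $\delta$. The mountain pass theorem without compactness [16] gives a sequence $u^k$ with $\tilde S'(u^k)\to0$, along which $\tilde S$ tends to a level in $(0,C_0m_\delta]$. By (32) and $p\ge4$,
$$\tilde S(u)-\tfrac1p\tilde S'(u)u\ge\tfrac15\|u\|_\delta^2 .$$
Thus $\|u^k\|_\delta^2<Mm_\delta$ for large $k$, and the cutoff is inactive.

If $\|u^k\|_\infty\to0$, then $\|u^k\|_\delta^2=\langle F(u^k),u^k\rangle+o(1)\to0$. This contradicts the positivity of the level. After translations, a subsequence therefore converges at each site to some $u\ne0$. By (6), $u$ solves (5), and $\|u\|_\delta^2\le Mm_\delta$.

This gives $\|u\|_2^2\le M\delta^{1/n-d/2}$. Conversely, (29) and (31) give $\|u\|_\delta^2\ge C^{-1}m_\delta$, and then $\|u\|_2^{p-nd}\ge C^{-1}m_\delta^{1-nd/2}$. The last inequality is equivalent to $\|u\|_2^2\ge C^{-1}\delta^{1/n-d/2}$. Equation (7) completes the proof of (ii). ∎

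### E. Examples

*Pure isochronism.* Suppose a nonresonant edge is purely isochronous. Then (16) shows that, on any finite lattice, its BEM is the only nonzero small periodic orbit with small $\delta\ge0$.

Now take an isochronous potential $V$ with $v_3\ne0$, so that $9v_2v_4=10v_3^2$, and a harmonic coupling. In dimension $d$ the out-of-phase mode obeys the equations of the chain with $W$ replaced by $dW$. The left side of (28) becomes
$$\frac{2v_3^2}{3v_2+16d\phi_2}-\frac{2v_3^2}{3v_2}<0 .$$
Neither edge is focusing. It was observed in [4] that no breather can then stem from these tangent bifurcations. Theorem 3 shows that such a lattice has no small breathers at all, in any dimension.

*The critical chain.* Let $d=1$ and $n=2$, under the hypotheses of Theorem 2. Then $Q(y)=3^{1/4}\operatorname{sech}^{1/2}(2y)$ and $\int Q^2=\sqrt3\,\pi/2$. Equations (17) and (21) give
$$\lim_{L\to\infty}L\varepsilon_L=\pi\sqrt{\phi_2/|\gamma|},\qquad\lim_{\delta\to0}E=\frac{\sqrt3}{2}\,\pi\sqrt{\phi_2/|\gamma|}.$$
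The total bifurcation energy thus has the correct scaling, but it exceeds the infimum of the breather energies by a factor of at least $2/\sqrt3$.

## VI. CONCLUSIONS

The frequency of a band edge mode controls the small periodic orbits just outside that edge, through the exact equation (12) and the estimates of Lemma 2. For $n(d-2)<2$ and a reflection symmetric lattice, the tangent bifurcation leads to orbits that are exponentially localised uniformly in the lattice size, and these yield breathers of the infinite lattice. In every dimension, the corollary decides the existence of an energy threshold from the Taylor coefficients of order at most four.

Some questions remain open. Theorem 2 provides a connected set, which we have not shown to be a smooth curve, and it uses a reflection symmetry. For $n(d-2)\ge2$, (26) shows that breathers of small amplitude would have large energy, but we have not decided whether they exist. Localised periodic orbits with a harmonic inside the phonon band fall outside our definition of a breather and are not covered.

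## APPENDIX A: BOUNDS ON THE LATTICE GREEN FUNCTION

Write $\Gamma=\int_0^\infty e^{-\delta t}e^{t\Delta}dt$. The kernel of $e^{t\Delta}$ is a product of one-dimensional probability kernels $e^{-2t}I_m(2t)$. Each decreases with $|m|$ and has maximum at most $C(1+t)^{-1/2}$. The kernel of $\nabla e^{t\Delta}$ therefore has $\ell^1$ norm at most $C(1+t)^{-1/2}$. Splitting $t$ into two halves gives $C(1+t)^{-1}$ for $\nabla^2e^{t\Delta}$. Integration over $t$ proves (22), as bounds on the $\ell^1$ norms of the kernels.

The kernel $\Gamma_m$ is positive. For $k_j=\pm h/(2d)$,
$$\sum_m\Gamma_me^{k\cdot m}=\Big[\delta-2\sum_j(\cosh k_j-1)\Big]^{-1}\le\frac2\delta .$$
Hence the kernels of $\Gamma$, $\nabla\Gamma$ and $\nabla^2\Gamma$ have $\ell^1$ norm at most $C/\delta$ with the weight $e^{h|m|/2d}$. For any kernel $T$, Hölder's inequality gives
$$\sum_m|T_m|e^{\theta h|m|}\le\Big(\sum_m|T_m|\Big)^{1-\nu}\Big(\sum_m|T_m|e^{h|m|/2d}\Big)^{\nu}.$$
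Together with (22), this proves (25).

## APPENDIX B: PROOF OF LEMMA 4

### 1. A priori bounds

A peaked solution has its maximum at the origin, so (19) gives $U(0)\ge1$.

The maxima are uniformly bounded. Otherwise the functions $U(U(0)^{-n}y)/U(0)$ would accumulate on a bounded positive entire solution of $-\Delta U=U^{2n+1}$. For $d\le2$ there is none, because bounded superharmonic functions are constant. For $d\ge3$ and $2n+1<(d+2)/(d-2)$ there is none by the theorem of Gidas and Spruck [17].

Consider $v=-\partial_1U$ in the slab $0<y_1<P/2$. It is nonnegative and vanishes on both faces. It is not identically zero, since $U$ is symmetric and nonconstant. It solves
$$\mathcal Av=0,\qquad\mathcal A=-\Delta+1-(2n+1)U^{2n}.$$
Hence $v>0$, and zero is the lowest Dirichlet eigenvalue of $\mathcal A$ on the slab, with periodic conditions in the other variables. In particular $(2\pi/P)^2\le(2n+1)U(0)^{2n}-1$, so $P$ is bounded below.

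### 2. Compactness

Take a sequence of peaked profiles. By elliptic estimates, a subsequence converges in $C^2_{\rm loc}$ to a symmetric solution $U$ with the same monotonicity and with $U(0)\ge1$. It is positive by the strong maximum principle.

Suppose the periods converge to a finite $P$. Then the limit is peaked or equal to 1. In the latter case the eigenvalue condition gives $(2\pi/P)^2=2n$, so $P=P_c$.

Suppose the periods diverge. Since $v>0$, the quadratic form of $\mathcal A$ is nonnegative on functions compactly supported in each slab. In the limit this holds in the half-space $y_1>0$. We use a test function of the kind employed by Farina for stable solutions [18]. Inserting $U\zeta$ and using (19) gives
$$2n\int U^{2n+2}\zeta^2\le\int U^2|\nabla\zeta|^2 .$$
Take $\zeta=\chi^{1+1/n}$. Here $\chi$ is a cutoff supported in the ball of radius $t$ about $2te_1$, equal to 1 on the concentric ball of radius $t/2$, with $|\nabla\chi|\le C/t$. Hölder's inequality yields
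$$\int U^{2n+2}\zeta^2\le C\int|\nabla\chi|^{2+2/n}\le Ct^{\,d-2-2/n}.$$
The right side tends to zero as $t\to\infty$, because $n(d-2)<2$. Since $U$ is Lipschitz, $U(2te_1)\to0$.

Monotonicity and symmetry give $U(y)\le U(\max_j|y_j|\,e_1)$. So $U$ tends to zero at infinity, and $U=Q$. The same inequality holds on the cells along the sequence, which makes the convergence uniform there. Thus $\mathcal M$ is compact.

### 3. Isolation

Let nonconstant solution profiles $(P_k,U_k)$ converge to $(P,U)\in\mathcal M$. The convergence also holds in $C^2_{\rm loc}$. By compactness of $\mathcal M$, it suffices to show that a subsequence lies in $\mathcal M$, up to half shifts. Put $v_k=-\partial_1U_k$.

*The limit is peaked.* By Hopf's lemma, $v$ has nonzero normal derivative on both faces of the slab. The functions $v_k$ vanish on the faces of their own slabs and converge to $v$ in $C^1$. So $v_k>0$ inside and $U_k>0$ for large $k$, and $U_k$ is peaked.

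*The limit is $(P_c,1)$.* Subtract the mean from $U_k$ and normalise in the supremum norm. A subsequence converges in $C^2$ to a nonzero symmetric solution of $-\Delta Z=2nZ$ with period $P_c$. This is a multiple of $\sum_j\cos(2\pi y_j/P_c)$, and a half shift makes the multiple positive. The preceding argument then applies, with $-\partial_1Z$ in place of $v$.

*The limit is $(\infty,Q)$ and $P_k<\infty$.* Choose a fixed ball outside which $(2n+1)U_k^{2n}<1$ on the cell, for large $k$. On this ball $Q$ and $-\partial_1Q/y_1=-Q'(|y|)/|y|$ have positive lower bounds. By $C^2$ convergence, $U_k>0$ on the ball, and $v_k\ge0$ on its half $y_1\ge0$.

Outside the ball, both $(-\Delta+1-U_k^{2n})U_k=0$ and the linearised equation for $v_k$ have positive coefficients of order zero. The maximum principle extends the two signs to the torus and to the slab respectively. So $U_k$ is peaked.

*The limit is $(\infty,Q)$ and $P_k=\infty$.* Suppose $U_k\ne Q$, and put $Z_k=(U_k-Q)/\|U_k-Q\|_\infty$. Then $(1-\Delta)Z_k=c_kZ_k$, where $c_k\to(2n+1)Q^{2n}$ uniformly. Since $1\le\|c_kZ_k\|_\infty$, the supremum of $|Z_k|$ over a fixed ball stays away from zero.

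A subsequence therefore converges locally to a nonzero bounded symmetric solution of $Z=(1-\Delta)^{-1}[(2n+1)Q^{2n}Z]$. This solution decays exponentially, so it is a combination of the odd functions $\partial_jQ$. That contradicts its symmetry. Hence $U_k=Q$ for large $k$. ∎
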